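\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,a4wide,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title{Convexity of Weighted Bergman Kernels in the Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi_1\le\varphi_0$ be plurisubharmonic functions on a
pseudoconvex domain in $\C^n$, and let $K_t$ be the Bergman kernel of
the weight $(1-t)\varphi_0+t\varphi_1$. We prove that $(1-t)K_t$ is
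convex in $t$ for the order of positive semidefinite kernels. Nothing
is assumed about the boundary or about the singularities of the weights.
It follows that $K_t$ is locally Lipschitz in $t$ and satisfies a first
variation formula. This covers the densities $\delta^t$, $t>0$, on every
bounded pseudoconvex domain, where we show that $C^1$ dependence can fail
on every interval. A second consequence is that the Bergman kernel of
the disc, pulled back by any holomorphic map, divides each of these
kernels with a positive semidefinite quotient. This gives a sharp
off-diagonal estimate and the best constant in the comparison of the
Bergman and Carath\'eodory metrics. We also obtain sharp splitting and
integrability theorems for holomorphic functions, and the optimal
leading constant in effective openness on Fano varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a pseudoconvex domain, bounded or not. A
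\emph{weight} is a measurable function $\varphi$ on $\Omega$ that is
locally bounded from above. Plurisubharmonic (psh) functions are
understood not to be identically $-\infty$. For a weight $\varphi$,
\[
A^2(\varphi):=\Big\{f\in\mathcal O(\Omega):
\|f\|_\varphi^2:=\int_\Omega|f|^2e^{-\varphi}\,dV<\infty\Big\}
\]
is a Hilbert space, possibly $\{0\}$. We write $K_\varphi$ for its
reproducing kernel and $P_\varphi$ for the orthogonal projection onto it.
For Hermitian kernels, $L\preceq L'$ means that $L'-L$ is positive
semidefinite. A family $L_t$ is called \emph{convex} if
\[
L_{(1-\theta)s+\theta t}\preceq(1-\theta)L_s+\theta L_t,
\qquad 0\le\theta\le1.
\]
In that case $t\mapsto L_t(z,z)$ is a convex function for every $z$.

This paper concerns the dependence of $K_\varphi$ on $\varphi$.
Pasternak-Winiarski \cite{PW} showed that it is analytic under bounded
perturbations. For psh families, Chen \cite{Chen} proved continuity and,
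under conditions on $e^{\varphi_t}$ and on the singularities, H\"older
continuity. Marinescu and Xing \cite{MX} recently proved that
$K_{-t\log\delta}$ is real analytic in $t>-1$ if $\Omega$ is bounded and
has $C^2$ boundary. Here $\delta$ is the distance to $\partial\Omega$.
They asked which boundary control allows Gevrey regularity in the
parameter to pass from the weight to the kernel.

Our main result is a structural property of the parameter dependence.
It needs no boundary regularity and permits arbitrary psh singularities.

\begin{theorem}\label{th:main}
Let $\Omega\subset\C^n$ be pseudoconvex, let $\varphi_1\le\varphi_0$ be
psh functions on $\Omega$, and put
$\varphi_t=(1-t)\varphi_0+t\varphi_1$. Then the family
$(1-t)K_{\varphi_t}$ is convex on $[0,1]$.
\end{theorem}

\begin{corollary}\label{co:rays}
Let $\varphi$ and $\psi$ be psh on a pseudoconvex domain $\Omega$.
\begin{enumerate}[\rm(i)]
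\item If $\psi\le0$, then $K_{\varphi+t\psi}$ is convex on $[0,\infty)$.
\item If $\psi\ge0$, then $tK_{\varphi+t\psi}$ is convex on $[0,\infty)$.
\end{enumerate}
In particular, if $\Omega$ is bounded and $\delta\le d$, then
$t\,d^{\,t}K_{-t\log\delta}$ is convex on $[0,\infty)$.
\end{corollary}

The linear factor cannot be replaced by a smaller power: on $\C$ one has
$K_{t|z|^{2m}}(0,0)=c_mt^{1/m}$ for every $m\ge1$.

The first consequence is a regularity theorem. By adding a multiple of
$t$ to the weight and reversing the parameter, it applies to every affine
family of psh weights whose $t$-derivative is bounded \emph{on one side}.

\begin{theorem}\label{th:regularity}
In the setting of Theorem~\ref{th:main}, write $K_t=K_{\varphi_t}$.
\begin{enumerate}[\rm(i)]
\item For $0<s<t<1$,
\begin{equation}\label{eq:lip}
0\preceq K_s-K_t\preceq\frac{t-s}{s(1-t)}\,K_0 .
\end{equation}
Hence $t\mapsto K_t$ is locally Lipschitz on $(0,1)$ with values in
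$C^\ell(S\times S)$, for all $S\Subset\Omega$ and $\ell\ge0$.
\item At every $t\in(0,1)$ the right derivative exists in these norms and
is given by the absolutely convergent integral
\begin{equation}\label{eq:variation}
\partial_t^+K_t(z,w)=\int_\Omega(\varphi_1-\varphi_0)\,
K_t(\cdot,w)\overline{K_t(\cdot,z)}\,e^{-\varphi_t}\,dV .
\end{equation}
Outside a countable set of $t$ it is a two-sided derivative.
\end{enumerate}
\end{theorem}

For $-t\log\delta$ the parameter runs in the opposite direction. So the
first derivative formula of \cite{MX} holds, as a left derivative, for
all $t>0$ on every bounded pseudoconvex domain. The next theorem shows
that Lipschitz regularity cannot be improved to $C^1$, and that the
one-sided bound cannot be omitted.

\begin{theorem}\label{th:examples}
\leavevmode
\begin{enumerate}[\rm(i)]
\item Let $\lambda>1$ be irrational and
$\Omega=\{z\in\C^2:|z_1|^\lambda<|z_2|<1\}$. There is a dense set
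$E\subset(0,\infty)$ such that, for each $z\in\Omega$ with $z_1\ne0$, the
function $t\mapsto K_{-t\log\delta}(z,z)$ is differentiable at no point
of $E$.
\item Let $\eta$ be a positive function with $\eta(s)\to0$ as
$s\downarrow0$. There are a subharmonic function $\psi$ on the unit disc
$\D$ and a sequence $s_j\downarrow0$ such that
\[
K_{(1+s_j)\psi}(0,0)-K_\psi(0,0)>\eta(s_j)\qquad\text{for all }j.
\]
\end{enumerate}
\end{theorem}

These two theorems do not characterize the families that preserve Gevrey
regularity. They describe what survives in the question of \cite{MX} when
the assumptions on the boundary are removed.

Convexity in $t$ also gives information about a single kernel. Let
$c_\Omega$ and $C_\Omega$ be the Carath\'eodory distance and metric,
normalized by
\[
\tanh c_\Omega(z,w)=\sup_{g(w)=0}|g(z)|,\qquad
C_\Omega(z;X)=\sup_{g(z)=0}|dg_z(X)|,
\]
where $g$ runs over holomorphic maps $\Omega\to\D$.

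\begin{theorem}\label{th:division}
Let $\varphi$ be psh on a pseudoconvex domain $\Omega$. For every
holomorphic map $g:\Omega\to\D$,
\begin{equation}\label{eq:division}
\bigl(1-g(z)\overline{g(w)}\bigr)^2K_\varphi(z,w)\succeq0 .
\end{equation}
Consequently
\begin{equation}\label{eq:offdiag}
|K_\varphi(z,w)|\le
\frac{K_\varphi(z,z)^{1/2}K_\varphi(w,w)^{1/2}}{\cosh^2c_\Omega(z,w)},
\end{equation}
and, wherever $K_\varphi(z,z)>0$,
\begin{equation}\label{eq:metric}
\sum_{j,k}\frac{\partial^2\log K_\varphi(z,z)}{\partial z_j\partial\bar z_k}
X_j\overline{X_k}\ \ge\ 2\,C_\Omega(z;X)^2 .
\end{equation}
\end{theorem}

For $\Omega=\D$ and $\varphi=0$, both \eqref{eq:offdiag} and
\eqref{eq:metric} are equalities, so the exponent $2$ is best possible.
With exponent $1$, \eqref{eq:division} merely says that multiplication by
$g$ is a contraction. That fact yields the classical inequality of Lu,
Hahn and Burbea \cite{Lu,Hahn,Burbea}, which is \eqref{eq:metric} with
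constant $1$. With exponent $2$, the adjoint of this multiplication
operator is a $2$-hypercontraction in the sense of Agler \cite{Agler}.

In terms of functions, Corollary~\ref{co:rays}(i) takes the following
forms.

\begin{theorem}\label{th:functions}
Let $\varphi$ and $\psi\le0$ be psh on a pseudoconvex domain $\Omega$.
\begin{enumerate}[\rm(i)]
\item If $0<s<t$, every $f\in A^2(\varphi+s\psi)$ is a sum $f_0+f_1$ of
holomorphic functions with
\begin{equation}\label{eq:split}
\frac{t}{t-s}\,\|f_0\|_\varphi^2+\frac ts\,\|f_1\|_{\varphi+t\psi}^2
\le\|f\|_{\varphi+s\psi}^2 .
\end{equation}
\item If $f\in A^2(\varphi)$ and $\|\psi f\|_\varphi<\infty$, then
$\|\psi f\|_\varphi^2\le2\|P_\varphi(\psi f)\|_\varphi^2$.
\item If $\int_\Omega|\psi||f|^2e^{-\varphi}dV\le A\|f\|_\varphi^2$ for all
$f\in A^2(\varphi)$, then
\[
\|f\|_{\varphi+s\psi}^2\le\frac{\|f\|_\varphi^2}{1-sA},
\qquad f\in A^2(\varphi),\quad 0\le s<1/A.
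\]
\end{enumerate}
\end{theorem}

The constants in \eqref{eq:split} are those that the arithmetic--geometric
mean inequality gives for a splitting into \emph{measurable} functions.
All three statements are equalities for $\Omega=\D$, $\varphi=0$,
$\psi=\log|z|^2$, $f=1$, with $t=1$ in (i) and $A=1$ in (iii).

For the last application let $X$ be a Fano variety with log terminal
singularities. Fix a locally bounded psh metric on $-K_X$, with curvature
current $\omega$ and associated finite measure $dV_X$. For an
$\omega$-psh function $u\le0$ put
\[
Z(t)=\int_Xe^{-tu}\,dV_X,\qquad Z'(t)=\int_X(-u)e^{-tu}\,dV_X .
\]

\begin{corollary}\label{co:fano}
The function $(1-t)/Z(t)$ is convex on $[0,1]$. If $0\le t<1$ and
$Z(t)$, $Z'(t)$ are finite, then $Z(t+\varepsilon)<\infty$ whenever
\[
0<\varepsilon<\Big(\frac{Z'(t)}{Z(t)}+\frac1{1-t}\Big)^{-1}.
\]
\end{corollary}

Berman \cite[Theorem~1.4]{Berman} proved a bound of this type in which
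$Z'/Z$ carries a coefficient that can be taken arbitrarily close to $16$.
The coefficient $1$ is optimal.

We now compare Theorem~\ref{th:main} with earlier convexity results.
Berndtsson's theorems \cite{B06,B09} make $\log K_{\varphi_t}(z,z)$ convex
when the weight is psh jointly in $z$ and the complexified parameter.
An affine family has this property only if $\varphi_1-\varphi_0$ is
constant. We therefore apply his curvature argument, which rests on
H\"ormander's estimate, to an auxiliary weight built from a particular
quadratic polynomial. Deriving sharp bounds from auxiliary families is
the method of Berndtsson and Lempert \cite{BL}. The real model for our
inequality is the fact that the reciprocal of the Laplace transform of a
log-concave density on a half-line is convex, a case of a theorem of Ball
\cite{Ball}. Log-concave densities on $\mathbb R$ were used for the scalar
integrals $Z(t)$ in \cite{Berman}. The convexity in \cite{Xiong} is in
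the space variable.

The closest earlier inequality is Guan's sharp effectiveness theorem
\cite{Guan}, which was related to Bergman kernels of functionals by Bao
and Guan \cite{BG}. It corresponds to \eqref{eq:split} without the term
$\|f_1\|^2$, that is, to comparing the kernel with a chord that ends at
a zero. This special case already leads to strong openness \cite{GZ2}
and to optimal $L^2$ extension bounds \cite{Blocki,GZ1}; see
Remark~\ref{re:known}. It would also suffice for \eqref{eq:metric}.
What is new here is convexity along all chords, for all ordered pairs of
psh weights.

Section~2 contains notation and standard tools. Theorem~\ref{th:main} and
Corollary~\ref{co:rays} are proved in Section~3, and
Theorems~\ref{th:regularity} and~\ref{th:examples} in Section~4.
Section~5 contains the remaining proofs.

\section{Preliminaries}

\subsection{Kernels and functionals}
By a \emph{functional} we mean a map $\xi(f)=\int f\,d\mu$, where $\mu$ is
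a complex measure with compact support in $\Omega$. For a weight
$\varphi$ put
\[
K_\varphi[\xi]:=\sup\{|\xi(f)|^2:f\in A^2(\varphi),\ \|f\|_\varphi\le1\}.
\]
This equals $\|k\|_\varphi^2$, where $k\in A^2(\varphi)$ represents $\xi$.
If $\xi(f)=\sum c_jf(z_j)$, then
\begin{equation}\label{eq:points}
k=\sum_j\bar c_jK_\varphi(\cdot,z_j),\qquad
K_\varphi[\xi]=\sum_{i,j}c_i\bar c_jK_\varphi(z_i,z_j).
\end{equation}
Thus a linear inequality between the numbers $K_\varphi[\xi]$ that holds
for all $\xi$ gives the same inequality between the kernels. Weights that
agree almost everywhere are identified. Clearly
$\varphi\le\varphi'$ implies $K_\varphi[\xi]\le K_{\varphi'}[\xi]$.

\begin{lemma}\label{le:limit}
Let $\Omega_j$ be open sets that contain the support of $\mu$ and increase
to $\Omega$. Let $\varphi_j$ be weights on $\Omega_j$ that decrease almost
everywhere to $\varphi$. Then $K_{\Omega_j,\varphi_j}[\xi]$ decreases to
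$K_\varphi[\xi]$.
\end{lemma}

\begin{proof}
By restriction, the sequence decreases and its limit $\kappa$ is at least
$K_\varphi[\xi]$. Choose $f_j$ in the unit ball of
$A^2(\Omega_j,\varphi_j)$ with $|\xi(f_j)|^2\ge\kappa$. For $j\ge i$ we
have $\int_{\Omega_i}|f_j|^2e^{-\varphi_i}dV\le1$. Hence a subsequence
converges locally uniformly to some $f\in\mathcal O(\Omega)$, and
$|\xi(f)|^2\ge\kappa$. Fatou's lemma gives
$\int_{\Omega_i}|f|^2e^{-\varphi_i}dV\le1$ for each $i$. Monotone
convergence then gives $\|f\|_\varphi\le1$.
\end{proof}

\subsection{Bounded perturbations}
For a bounded real function $b$, let $T_bf=P_\varphi(bf)$ be the Toeplitz
operator on $A^2(\varphi)$. The next lemma contains the cases $m=1,2$ of
the derivative formulas in \cite{PW,MX}.

\begin{lemma}\label{le:bounded}
Let $x$ be bounded and real, and let $k\in A^2(\varphi)$ represent $\xi$.
Then
\[
\kappa(s):=K_{\varphi-sx}[\xi]
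=\langle G_s^{-1}k,k\rangle_\varphi,\qquad G_s:=T_{e^{sx}}.
\]
For every $k\in A^2(\varphi)$ the right-hand side is smooth in $s$, with
\[
\kappa'(0)=-\langle T_xk,k\rangle_\varphi,\qquad
\kappa''(0)=\langle(2T_x^2-T_{x^2})k,k\rangle_\varphi .
\]
\end{lemma}

\begin{proof}
The operator $G_s$ is positive, invertible and analytic in $s$, and
$\langle f,h\rangle_{\varphi-sx}=\langle G_sf,h\rangle_\varphi$. Thus
$G_s^{-1}k$ represents $\xi$ in $A^2(\varphi-sx)$. It remains to expand
\[
G_s^{-1}=\Id-sT_x+s^2\bigl(T_x^2-\tfrac12T_{x^2}\bigr)+O(s^3).\qedhere
\]
\end{proof}

\subsection{The $L^2$ estimate}
We use H\"ormander's theorem \cite{Hormander} in the following form; see
\cite[Th\'eor\`eme~4.1]{Demailly}.

\begin{theorem}\label{th:hormander}
Let $U\subset\C^n$ be a pseudoconvex open set, and let $\Phi$ be smooth
and strictly psh on $U$. If $v$ is a $\bar\partial$-closed $(0,1)$-form
and the right-hand side below is finite, then $\bar\partial u=v$ has a
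solution with
\[
\int_U|u|^2e^{-\Phi}\,dV\le\int_U|v|^2_{\ddb\Phi}\,e^{-\Phi}\,dV .
\]
\end{theorem}

\section{Convexity}

\subsection{An inequality for Toeplitz operators}

\begin{proposition}\label{pr:key}
Let $U$ be a bounded pseudoconvex open set and let $a>0$. Suppose that
$\varphi$ and $x>0$ are smooth near $\overline U$, and that both $\varphi$
and $\varphi-x/a$ are strictly psh there. Then, on $A^2(U,\varphi)$,
\begin{equation}\label{eq:key}
T_{x^2}\le2T_x^2+2aT_x .
\end{equation}
\end{proposition}

\begin{proof}
Define functions on $\overline U$ by
\[
Q=\tfrac12x^2+ax+a^2,\qquad q=\frac{x+a}{Q},\qquad
c=q^2-\frac1Q=\frac{\frac12x^2+ax}{Q^2}.
\]
Regarded as functions of $x$, they satisfy $(\log Q)'=q$ and $q'=-c$.
Since $x>0$, we have $c>0$ and $0<aq<1$. For $\Phi=\varphi-\log Q$ we find
\[
\ddb\Phi=(1-aq)\,\ddb\varphi+aq\,\ddb\Big(\varphi-\frac xa\Big)
+c\,i\partial x\wedge\bar\partial x .
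\]
Therefore $\Phi$ is strictly psh and
$|\bar\partial x|^2_{\ddb\Phi}\le1/c$.

Let $h\in A^2(U,\varphi)$. The form
$v=\bar\partial(qh)=-c\,h\,\bar\partial x$ satisfies
$|v|^2_{\ddb\Phi}\le c|h|^2$. By Theorem~\ref{th:hormander} there is a
holomorphic function $g$ with
\[
\int_U|qh-g|^2\,Qe^{-\varphi}\,dV\le\int_U(q^2Q-1)|h|^2e^{-\varphi}\,dV .
\]
The functions $q$, $Q$ and $1/Q$ are bounded, so $g\in A^2(U,\varphi)$.
When we expand the square, the terms $q^2Q|h|^2$ cancel. With
$B=T_{qQ}=T_x+a\,\Id$, what remains is
\[
\|h\|_\varphi^2
\le2\operatorname{Re}\langle Bh,g\rangle_\varphi-\langle T_Qg,g\rangle_\varphi
\le\langle T_Q^{-1}Bh,Bh\rangle_\varphi .
\]
The last step is completion of the square. As $h$ is arbitrary,
$\Id\le BT_Q^{-1}B$. Both $B$ and $T_Q$ are positive and invertible. Hence
$B^{-2}\le T_Q^{-1}$, and so $T_Q\le B^2$. This reads
\[
\tfrac12T_{x^2}+aT_x+a^2\Id\le T_x^2+2aT_x+a^2\Id,
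\]
which is \eqref{eq:key}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
We show that $(1-t)K_{\varphi_t}[\xi]$ is convex on $[0,1]$ for every
functional $\xi$. By \eqref{eq:points} this implies the theorem.

Step 1. {\it Smooth weights}. Let $U$ be a bounded pseudoconvex open set
containing the support of $\xi$. Suppose that $\varphi_0,\varphi_1$ are
smooth and strictly psh near $\overline U$ and that
$x=\varphi_0-\varphi_1>0$ there. By Lemma~\ref{le:bounded}, the function
$\kappa(t)=K_{U,\varphi_t}[\xi]$ is smooth on $[0,1]$.

Fix $t\in[0,1)$ and put $a=1/(1-t)$. Then $\varphi_t-x/a=\varphi_1$, so
Proposition~\ref{pr:key} applies on $A^2(U,\varphi_t)$. Let $k$ represent
$\xi$ in this space. Since $\varphi_{t+s}=\varphi_t-sx$,
Lemma~\ref{le:bounded} gives
\[
\kappa''(t)=\langle(2T_x^2-T_{x^2})k,k\rangle_{\varphi_t}
\ge-2a\langle T_xk,k\rangle_{\varphi_t}=\frac{2\kappa'(t)}{1-t}.
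\]
Hence $\bigl((1-t)\kappa\bigr)''=(1-t)\kappa''-2\kappa'\ge0$.

Step 2. {\it General weights}. Exhaust $\Omega$ by pseudoconvex open sets
$\Omega_j\Subset\Omega$ that contain the support of $\xi$. Choose
$\varepsilon_j\downarrow0$ with
$\varepsilon_j<\operatorname{dist}(\overline\Omega_j,\partial\Omega)$.
With the standard radial mollifiers $\rho_\varepsilon$, set
\[
\varphi_{0,j}=\varphi_0*\rho_{\varepsilon_j}+\varepsilon_j(1+|z|^2),\qquad
\varphi_{1,j}=\varphi_1*\rho_{\varepsilon_j}+\varepsilon_j|z|^2 .
\]
These functions satisfy the hypotheses of Step~1 on $\Omega_j$. For each
$t\in[0,1]$, the weights $(1-t)\varphi_{0,j}+t\varphi_{1,j}$ decrease to
$\varphi_t$. By Lemma~\ref{le:limit}, $(1-t)K_{\varphi_t}[\xi]$ is a
pointwise limit of convex functions. \qed

\begin{proof}[Proof of Corollary~\ref{co:rays}]
Again we work with a functional $\xi$. Let $N>0$. If $\psi\le0$, the pair
$\varphi_0=\varphi$, $\varphi_1=\varphi+N\psi$ shows that
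$(1-t/N)K_{\varphi+t\psi}[\xi]$ is convex on $[0,N]$. Letting
$N\to\infty$ proves (i). If $\psi\ge0$, the pair
$\varphi_0=\varphi+N\psi$, $\varphi_1=\varphi$ shows that
$(t/N)K_{\varphi+t\psi}[\xi]$ is convex on $[0,N]$. This proves (ii).
Finally, $\psi=-\log(\delta/d)$ is psh and nonnegative, and
$K_{t\psi}=d^{\,t}K_{-t\log\delta}$.
\end{proof}

\begin{remark}\label{re:stein}
The proof also works when $\Omega$ is a Stein manifold and
$dV=i^{n^2}\vartheta\wedge\bar\vartheta$ for a holomorphic $n$-form
$\vartheta$ without zeros. Theorem~\ref{th:hormander} is then Demailly's
estimate for the $(n,1)$-form $v\wedge\vartheta$. In Step~2, embed
$\Omega$ in some $\C^N$, choose a holomorphic retraction $r$ of a
neighborhood onto $\Omega$ \cite{DG}, and mollify $\varphi_0\circ r$ and
$\varphi_1\circ r$ in $\C^N$.
\end{remark}

\section{Regularity in the parameter}

\subsection{Proof of Theorem~\ref{th:regularity}}
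Fix a functional $\xi$. Put $\kappa(t)=K_{\varphi_t}[\xi]$ and
$F(t)=(1-t)\kappa(t)$. Then $\kappa$ is nonincreasing and $F$ is convex.

Step 1. {\it Lipschitz continuity}. For $0<s<t<1$ we have
\[
\frac{F(s)-F(t)}{t-s}\le\frac{F(0)-F(s)}{s}.
\]
Subtracting $\kappa(s)$ from both sides gives
\[
(1-t)\,\frac{\kappa(s)-\kappa(t)}{t-s}\le\frac{\kappa(0)-\kappa(s)}{s},
\]
and \eqref{eq:lip} follows. By the Cauchy--Schwarz inequality for
positive semidefinite kernels,
\begin{equation}\label{eq:pointlip}
|K_s(z,w)-K_t(z,w)|\le\frac{t-s}{s(1-t)}\,K_0(z,z)^{1/2}K_0(w,w)^{1/2}.
\end{equation}
The kernels are holomorphic in $(z,\bar w)$, so Cauchy's estimates give
the Lipschitz bound in $C^\ell(S\times S)$.

Step 2. {\it The right derivative}. Fix $t\in(0,1)$. By convexity the
one-sided derivatives $\kappa'(t\pm)$ exist and are finite. Let $k$
represent $\xi$ in $A^2(\varphi_t)$. Put $x=\varphi_0-\varphi_1$ and
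$x_M=\min\{x,M\}$, and set
\[
I_M=\int_\Omega x_M|k|^2e^{-\varphi_t}dV,\qquad
I=\int_\Omega x|k|^2e^{-\varphi_t}dV=\lim_{M\to\infty}I_M .
\]
For $t\le s\le1$ let $\kappa_M(s)=K_{\varphi_t-(s-t)x_M}[\xi]$. The weight
at $s=1$ equals $\max\{\varphi_1,\varphi_t-(1-t)M\}$ almost everywhere.
This function is psh and at most $\varphi_t$. Hence $(1-s)\kappa_M(s)$ is
convex on $[t,1]$. By Lemma~\ref{le:bounded} we have
$\kappa_M'(t)=-I_M$, and comparison with the tangent at $t$ yields
\[
\kappa_M(s)\ge\kappa(t)-(s-t)\,\frac{1-t}{1-s}\,I_M,\qquad t\le s<1 .
\]
By Lemma~\ref{le:limit}, $\kappa_M(s)$ decreases to $\kappa(s)$ as
$M\to\infty$. Therefore
\[
\kappa(t)-(s-t)\,\frac{1-t}{1-s}\,I\le\kappa(s)\le\kappa_M(s).
\]
The second inequality gives $\kappa'(t+)\le-I_M$ for every $M$. So $I$ is
finite and $\kappa'(t+)\le-I$. The first inequality gives
$\kappa'(t+)\ge-I$.

By \eqref{eq:points} and polarization we obtain \eqref{eq:variation} for
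each pair $z,w$. The integral converges absolutely by the Cauchy--Schwarz
inequality. The difference quotients are locally bounded by
\eqref{eq:pointlip}, so Vitali's theorem gives convergence in every
$C^\ell(S\times S)$.

Step 3. {\it The exceptional set}. In the same way the left derivative
$\partial_t^-K_t$ exists in these norms. By convexity,
$J_t=\partial_t^+K_t-\partial_t^-K_t\succeq0$. For fixed $z$, the number
$J_t(z,z)$ is nonzero for only countably many $t$. Let $z$ run through a
countable dense set and discard all these values of $t$. For the other
values, $J_t$ vanishes on the diagonal by continuity, and hence $J_t=0$.
\qed

\begin{remark}
The Lipschitz bound extends to perturbations that are neither affine nor
psh. Suppose that $0<t-\varepsilon<t+\varepsilon<1$ and that $\phi$ is any
weight with $|\phi-\varphi_t|\le\varepsilon(\varphi_0-\varphi_1)$. Then
$K_{t+\varepsilon}\preceq K_\phi\preceq K_{t-\varepsilon}$. Hence
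$K_\phi-K_t=O(\varepsilon)$ locally uniformly, with a bound independent
of $\phi$.
\end{remark}

\subsection{Proof of Theorem~\ref{th:examples}}
(i) The domain is pseudoconvex, being a sublevel set of the psh function
$\lambda\log|z_1|-\log|z_2|$ on $\C\times(\D\setminus\{0\})$. Put
\[
\rho=\min\{|z_2|-|z_1|^\lambda,\ 1-|z_2|\}.
\]
Moving $z_2$ radially shows that $\delta\le\rho<1$. Since $\rho$ is
Lipschitz on the closed unit bidisc and vanishes on $\partial\Omega$, we
also have $\rho\le C\delta$.

For integers $a\ge0$ and $b$ let
$N_{ab}(t)=\int_\Omega|z_1|^{2a}|z_2|^{2b}\delta^t\,dV$. Torus invariance
gives, with $1/\infty=0$,
\begin{equation}\label{eq:series}
t\,K_{-t\log\delta}(z,z)=\sum_{a,b}|z_1|^{2a}|z_2|^{2b}\frac{t}{N_{ab}(t)}.
\end{equation}
Moreover $1/N_{ab}(t)=K_{-t\log\delta}[\xi]$, where $\xi$ is the Laurent
coefficient of $z_1^az_2^b$. This is a functional, given by integration
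over a torus. By the proof of Corollary~\ref{co:rays}(ii), each term of
\eqref{eq:series} is convex in $t\ge0$.

For $r=|z_2|<1/2$ and $|z_1|=r^{1/\lambda}\sigma$ we have
$\rho=r(1-\sigma^\lambda)$. For fixed $a,b$ and bounded $t\ge0$, it
follows that
\[
N_{ab}(t)\asymp1+\int_0^{1/2}r^{\,t-t_{ab}-1}\,dr,\qquad
t_{ab}=-2b-2-\frac{2a+2}{\lambda}.
\]
Suppose that $t_{ab}>0$. Then $t/N_{ab}(t)$ vanishes on $[0,t_{ab}]$ and
is comparable to $t-t_{ab}$ just to the right of $t_{ab}$. So it has a
corner at $t_{ab}$. The other terms of \eqref{eq:series} have a convex
sum and cannot cancel this corner. Since $\lambda$ is irrational, the
positive numbers $t_{ab}$ form a dense subset $E$ of $(0,\infty)$.

\smallskip
(ii) We take $\psi=\log|G|^2$ with $G\in\mathcal O(\D)$ and $G(0)=1$. For
$s\ge0$, multiplication by $G$ maps $A^2(s\psi)$ isometrically onto
$A^2((1+s)\psi)$. Testing with the constant function $1$, we get
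\begin{equation}\label{eq:G}
K_\psi(0,0)=\frac1\pi,\qquad
K_{(1+s)\psi}(0,0)=K_{s\psi}(0,0)\ge\Big(\int_\D|G|^{-2s}dV\Big)^{-1}.
\end{equation}

Let $0<r<1$ and $0<s<1/2$. Let $p$ be a polynomial with simple zeros, none
of them on the circle $|z|=r$. Then
\begin{equation}\label{eq:cut}
\lim_{N\to\infty}\int_\D|p|^{-2s}\,|1-(z/r)^N|^{-2s}\,dV
=\int_{|z|<r}|p|^{-2s}\,dV .
\end{equation}
Indeed, away from the circle $|z|=r$ the second factor converges uniformly
to the characteristic function of $\{|z|<r\}$. Near that circle
$|p|^{-2s}$ is bounded. Also, the means of the second factor over circles
centered at $0$ are bounded by a constant depending only on $s$.

Put $r_j=1-2^{-j}$, $s_0=1/2$ and $G_0=1$. We construct
$G_j=G_{j-1}\cdot(1-(z/r_j)^{N_j})$ inductively. First choose
$0<s_j<s_{j-1}/2$ so small that
\[
\int_{|z|<r_j}|G_{j-1}|^{-2s_j}dV<\pi r_j,\qquad
\eta(s_j)<\frac1{\pi r_j}-\frac1\pi .
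\]
This is possible because the integral tends to $\pi r_j^2$ as $s_j\to0$.
Next, by \eqref{eq:cut} and the induction hypothesis, choose $N_j$ so
large that
\[
\int_\D|G_j|^{-2s_i}dV<\pi r_i\quad(1\le i\le j),\qquad
(r_{j-1}/r_j)^{N_j}<2^{-j}.
\]
The last condition makes $G_j$ converge locally uniformly to a function
$G$ with $G(0)=1$. By Fatou's lemma, $\int_\D|G|^{-2s_j}dV\le\pi r_j$ for
all $j$. The assertion now follows from \eqref{eq:G}. \qed

\section{Sharp inequalities}

\subsection{Division by the kernel of the disc}

\begin{proof}[Proof of Theorem~\ref{th:division}]
We may assume that $g\not\equiv0$. Put $\psi=\log|g|^2\le0$ and let
$j\in\{1,2\}$. If $h\in A^2(\varphi+j\psi)$, then $h/g^j$ is locally square
integrable, so it extends holomorphically across $\{g=0\}$. Thus
multiplication by $g^j$ maps $A^2(\varphi)$ isometrically onto
$A^2(\varphi+j\psi)$, and
\[
K_{\varphi+j\psi}(z,w)=g(z)^j\,\overline{g(w)}^{\,j}K_\varphi(z,w).
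\]
Corollary~\ref{co:rays}(i) gives
$K_\varphi-2K_{\varphi+\psi}+K_{\varphi+2\psi}\succeq0$. This is
\eqref{eq:division}.

Denote the kernel in \eqref{eq:division} by $L$. If $g(w)=0$, the
inequality $|L(z,w)|^2\le L(z,z)L(w,w)$ becomes
\[
|K_\varphi(z,w)|^2\le(1-|g(z)|^2)^2K_\varphi(z,z)K_\varphi(w,w).
\]
Optimizing over $g$ proves \eqref{eq:offdiag}. Finally, $L(z,z)$ is a sum
of squared moduli of holomorphic functions, so its logarithm is psh where
it is positive. Hence
\[
\ddb\log K_\varphi(z,z)\ge-2\,\ddb\log(1-|g|^2).
\]
At a zero of $g$ the right-hand side is
$2\,i\partial g\wedge\overline{\partial g}$. This proves
\eqref{eq:metric}.
\end{proof}

\subsection{Splitting and integrability}

\begin{proof}[Proof of Theorem~\ref{th:functions}]
We use Aronszajn's theorems on sums and differences of kernels
\cite[Part~I, \S\S6--7]{Aronszajn}. They imply the following. If
$L\preceq L_0+L_1$ are positive semidefinite kernels, then every $f$ in
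the Hilbert space of $L$ can be written as $f_0+f_1$ with
$\|f_0\|_{L_0}^2+\|f_1\|_{L_1}^2\le\|f\|_L^2$. Multiplying a kernel by
$c>0$ divides the squared norm by $c$. Thus (i) follows from
\[
K_{\varphi+s\psi}\preceq\frac{t-s}{t}\,K_\varphi+\frac st\,K_{\varphi+t\psi}.
\]

For (ii) and (iii), let $x=\min\{-\psi,M\}$, so that $-x$ is a bounded
nonpositive psh function. Let $G_s=T_{e^{sx}}$ on $A^2(\varphi)$. By
Corollary~\ref{co:rays}(i) and Lemma~\ref{le:bounded}, the function
$s\mapsto\langle G_s^{-1}f,f\rangle_\varphi$ is convex on $[0,\infty)$
whenever $f$ is a finite linear combination of the functions
$K_\varphi(\cdot,w)$. By density this holds for all $f\in A^2(\varphi)$.

The second derivative at $s=0$ is nonnegative, which means that
$\|xf\|_\varphi^2\le2\|P_\varphi(xf)\|_\varphi^2$. Letting $M\to\infty$
gives (ii). Under the hypothesis of (iii), comparison with the tangent at
$s=0$ gives
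\[
G_s^{-1}\ge\Id-sT_x\ge(1-sA)\,\Id .
\]
Hence $\int_\Omega|f|^2e^{sx-\varphi}dV\le(1-sA)^{-1}\|f\|_\varphi^2$, and
(iii) follows by monotone convergence.
\end{proof}

\begin{remark}\label{re:known}
The two limiting cases of \eqref{eq:split} recover known theorems. As
$t\downarrow s$, the functions $f_1\in A^2(\varphi+t\psi)$ converge to $f$
in $A^2(\varphi)$. Together with the Noetherian property and the
closedness of ideals, this gives the strong openness theorem of Guan and
Zhou \cite{GZ2}. Letting $s\uparrow t$ gives optimal extension bounds.
For example, let $\Omega\subset\C$ be bounded, and let
$\psi=2\log(c|z-w|)+o(1)$ be twice the Green function with pole $w$. Take
$\varphi=0$, $f=1$ and $t=1$. Then $f_0(w)=1$ and
\[
\|f_0\|_0^2\le(1-s)\int_\Omega e^{-s\psi}\,dV\longrightarrow\pi/c^2 .
\]
Thus $\pi K_0(w,w)\ge c^2$, which is Suita's conjecture, proved by
B\l ocki \cite{Blocki}.
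\end{remark}

\subsection{Fano varieties}

\begin{proof}[Proof of Corollary~\ref{co:fano}]
Choose a nonempty affine Zariski open set $\Omega\subset X_{\rm reg}$
with a holomorphic $n$-form $\vartheta$ without zeros. On $\Omega$ write
$dV_X=e^{-\varphi_0}i^{n^2}\vartheta\wedge\bar\vartheta$. Then $\varphi_0$
and $\varphi_1=\varphi_0+u\le\varphi_0$ are psh.

Every $f\in A^2(\varphi_t)$ is locally square integrable on $X_{\rm reg}$.
It therefore extends holomorphically to $X_{\rm reg}$, and then to $X$ by
normality. Hence $f$ is constant. So $K_{\varphi_t}=1/Z(t)$, and
Remark~\ref{re:stein} shows that $(1-t)/Z(t)$ is convex.

Apply this to $\max\{u,-M\}$, for which $Z$ is smooth. Compare with the
tangent at $t$ and let $M\to\infty$. By monotone convergence,
\[
\frac{1-t-\varepsilon}{Z(t+\varepsilon)}\ge\frac{1-t}{Z(t)}
\Big[1-\varepsilon\Big(\frac{Z'(t)}{Z(t)}+\frac1{1-t}\Big)\Big],
\qquad 0<\varepsilon<1-t .
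\]
The right-hand side is positive in the stated range of $\varepsilon$.
\end{proof}

To see that the coefficient of $Z'/Z$ is optimal, take $X=\mathbb P^1$
with the Fubini--Study probability measure and
$u=2\log\bigl(|z|^2/(1+|z|^2)\bigr)$. Then $Z(t)=1/(1-2t)$ for $t<1/2$.
So $Z(t)/Z'(t)=\frac12-t$ is exactly the distance to the threshold of
integrability, while $1/(1-t)$ stays bounded as $t\uparrow\frac12$.

\end{document}
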